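# Cone statistics are uniformly more powerful than the F-statistic, with an application to fMRI

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that the mean of a Gaussian vector with unknown variance is either zero or lies in a given convex cone. Tests that use the cone have long been expected to beat the F-test, which ignores it. We prove that they do, for every convex cone, every non-zero mean in it, every level below 1/2 and every number of degrees of freedom. The result covers both the likelihood ratio statistic and the independently normalized statistic. It is sharp, in that the F-test cannot be replaced by the likelihood ratio test of any cone, of dimension at least two, that is not a subspace. The main tool is a new comparison inequality for the volume of a tube about an arbitrary subset of a sphere. We deduce a necessary and sufficient condition for a thresholded cone random field to dominate the F random field at every point, and show that Euler characteristic thresholds satisfy it on large search regions.

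## 1. Introduction

Order restricted inference rests on the belief that it pays to use a known constraint. If the mean lies in a convex cone, then a test built for that cone should reject more often than the F-test, wherever in the cone the mean may be. This belief goes back to the power calculations of Bartholomew (1961); see also Robertson, Wright and Dykstra (1988).

The same belief motivates the use of cones in brain imaging. Taylor and Worsley (2013) derived Euler characteristic (EC) thresholds for two random fields of cone statistics, $T_{\rm LR}$ and $T_{\rm IN}$, which allow for an unknown hemodynamic delay and an unknown variance at each point. They argued heuristically that both should have more power than the F random field, and that $T_{\rm LR}$ should have more than $T_{\rm IN}$.

We prove the first of these statements at each point. If $T$ is either cone statistic and the thresholds $t$ and $t_F$ give the same level, then

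$$
\mathbb P_\mu(T>t)\;>\;\mathbb P_\mu(F>t_F)\qquad\text{for every non-zero $\mu$ in the cone.}\tag{1}
$$

For known variance the corresponding inequality is due to Praestgaard (2012). As far as we know, it has remained open for general cones when the variance must be estimated.

Inequality (1) is not an instance of a general rule that smaller alternatives give more power. We show that this rule fails inside every cone of dimension at least two other than a subspace. We also show that the second statement above is false: in general neither cone statistic dominates the other.

Section 2 defines the statistics and reviews earlier work. Section 3 proves the tube inequality, then (1), then the negative results. Section 4 turns to random fields, and Section 5 returns to the fMRI example of Taylor and Worsley. A calculation for circular cones is in the Appendix.

## 2. The test statistics

### 2.1 Definitions

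We work at a single point until Section 4. Let $Z=\mu+\sigma\epsilon\in\mathbb R^n$, where $\sigma>0$ is unknown and, unless stated otherwise, $\epsilon\sim{\rm N}_n(0,I)$. Let $V$ be a subspace of dimension $k$, $1\le k<n$, and put $\nu=n-k$. Write $Z_\top$ and $Z_\bot$ for the projections of $Z$ onto $V$ and $V^\perp$.

Let $U$ be a non-empty closed subset of the unit sphere of $V$, and let $K={\rm Cone}(U)$. We assume throughout that **$K$ is convex and $K\neq V$**. We test $\mu=0$ against $\mu\in K$. Put

$$
\bar\chi(z)=\max\Big(0,\ \max_{u\in U}u'z\Big),\qquad \bar\chi=\bar\chi(Z).
$$

The three statistics are

$$
T_{\rm LR}=\frac{\bar\chi}{\sqrt{(\|Z\|^2-\bar\chi^2)/n}},\qquad
T_{\rm IN}=\frac{\bar\chi}{\|Z_\bot\|/\sqrt\nu},\qquad
F=\frac{\|Z_\top\|^2/k}{\|Z_\bot\|^2/\nu}.
$$

The first is equivalent to the likelihood ratio, and to Bartholomew's $\bar E^2=\bar\chi^2/\|Z\|^2$. The second was used for fMRI by Friman et al. (2003). All three are scale invariant, so we take $\sigma=1$.

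Each test rejects when its statistic exceeds a positive threshold. Since $\mathbb P_0(\bar\chi>0)\ge1/2$, every level in $(0,1/2)$ is attained. Under the null hypothesis $\bar\chi$ is a mixture of $\chi_j$ variables with weights $p_j(U)$, and $p_k(U)$ is the fraction of the unit sphere of $V$ covered by $U$.

A null hypothesis $\mu\in L$, where $L\subset K$ is a subspace, reduces to this setting by projection onto $L^\perp$. A covariance known up to scale is removed by whitening. Our results therefore cover the analysis of variance under any partial order on the means, with any sample sizes, and regression with sign constraints and nuisance regressors.

### 2.2 Earlier work on power

When $K$ is a subspace, (1) follows from the monotonicity of the power of the F-test in its degrees of freedom (Ghosh, 1973; Das Gupta and Perlman, 1974). Tsai (1992) proved superiority of the restricted test in further special cases.

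The closest earlier result is that of Praestgaard (2012), who showed that with known variance the $\bar\chi$ test beats the $\chi^2$ test for every convex cone. His proof uses the spherical and Gaussian isoperimetric inequalities, and the idea of applying isoperimetry to this problem is his. We do not assume his theorem; the inequality reappears below as the limit $\nu\to\infty$.

For unknown variance, Hu and Wright (1994) established unbiasedness and monotonicity properties of the likelihood ratio test. Wei, Wainwright and Guntuboyina (2019) found, up to a constant factor, the signal strength that the $\bar\chi$ test needs. Neither result orders the two power functions in (1).

## 3. Power at a single point

We shall twice use the cut criterion of Karlin and Novikoff (1963), in the following form.

**Lemma 1.** *Let $\xi$ have a density on an interval, and let $f_1,f_2$ be non-increasing functions on that interval, with values in a compact interval $I$ and with $\mathbb Ef_1(\xi)=\mathbb Ef_2(\xi)$. Suppose that $f_1\le f_2$ to the left of a point $\xi_0$ of the interval and $f_1\ge f_2$ to its right. Then $\mathbb EG(f_1(\xi))\ge\mathbb EG(f_2(\xi))$ for every continuous concave $G$ on $I$. The inequality is strict if $G$ is strictly concave and $\mathbb P(f_1(\xi)\ne f_2(\xi))>0$.*

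**Proof:** The value of $f_1$ always lies between that of $f_2$ and $y_0=f_1(\xi_0)$. If $y_0$ is an endpoint of $I$, then $f_1-f_2$ has one sign and so vanishes almost surely. Otherwise subtract from $G$ a supporting line at $y_0$. This does not change the difference of the expectations, and the new function increases towards $y_0$ from both sides. $\square$

### 3.1 The volume of a tube

Write $O^{j-1}$ for the unit sphere of $\mathbb R^j$.

**Theorem 1.** *Let $m,\nu\ge1$ and let $Y$ consist of the first $m$ coordinates of a uniform point on $O^{m+\nu-1}$. Let $N(y)=\sup_{v\in M}v'y$, where $M$ is any subset of the closed unit ball of $\mathbb R^m$ containing $0$. For $0<h<1$ define $\tilde h\in[h,1]$ by*

$$
\mathbb P(\|Y\|>\tilde h)=\mathbb P(N(Y)>h).
$$

*Then $(1-\tilde h^2)/(1-h^2)$ is a non-increasing function of $h$.*

**Remark:** Put a tube of geodesic radius $\phi<\pi/2$ about any subset of the great sphere $O^{m-1}\subset O^{m+\nu-1}$. Let $\tilde\phi$ be the radius of the tube of equal volume about the whole of $O^{m-1}$. The theorem says that $\sin\tilde\phi/\sin\phi$ is non-decreasing in $\phi$. The subset need not be smooth or convex, and the tube may overlap itself. The statement is similar in form to the dilation inequality of Latała and Oleszkiewicz (1999).

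**Proof:** Write $Y=R\omega$, where $\omega$ is uniform on $O^{m-1}$ and independent of $R$, and $R^2\sim{\rm Beta}(m/2,\nu/2)$. For $0<r<1$ let

$$
q(r)=\mathbb P(R>r),\qquad \psi(r)=-rq'(r)=Cr^m(1-r^2)^{\nu/2-1},
$$

and let $q=\psi=0$ on $[1,\infty]$. Define $\Gamma$ and $\Lambda$ on $[0,1)$ by $\Gamma(0)=\Lambda(0)=0$ and

$$
\Gamma(q(r))=\psi(r),\qquad \Lambda(q(r))=(r^{-2}-1)\psi(r).
$$

Then $\Lambda$ is continuous, and so is $\Gamma$ when $\nu>2$. For $0<r<1$, differentiation gives

$$
\Gamma'(q(r))=(\nu-2)\frac{r^2}{1-r^2}-m,\qquad
\Lambda'(q(r))=\nu-(m-2)(r^{-2}-1).\tag{2}
$$

Put

$$
\mathcal V=\mathbb P(N(Y)>h)=\mathbb E\,q\big(h/N(\omega)\big),\qquad
\mathcal A=\mathbb E\,\psi\big(h/N(\omega)\big).
$$

We shall prove that

$$
(h^{-2}-1)\,\mathcal A\ \ge\ \Lambda(\mathcal V).\tag{3}
$$

*Step 1: (3) implies the theorem.* By Fubini's theorem, $\mathcal V$ is locally absolutely continuous in $h$, with derivative $-\mathcal A/h$ almost everywhere. On the interval where $\mathcal V>0$, the function $\tilde h=q^{-1}(\mathcal V)$ is therefore locally absolutely continuous, and

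$$
-\frac{d}{dh}\log(1-\tilde h^2)=\frac{2\mathcal A}{h\,\Lambda(\mathcal V)}\ \ge\ \frac{2h}{1-h^2}=-\frac{d}{dh}\log(1-h^2).
$$

To the right of this interval $\tilde h=1$ and the ratio is zero.

*Step 2: the case $m\le2$.* Here $\Lambda$ is convex by (2). Since $r=h/N(\omega)\ge h$, we have $(h^{-2}-1)\psi(r)\ge\Lambda(q(r))$, and (3) follows from Jensen's inequality. From now on $m\ge3$.

*Step 3: reduction to one variable.* Let $N_{\max}=\sup_{v\in M}\|v\|$. If $N_{\max}\le h$ then $\mathcal V=0$ and (3) is trivial. Otherwise divide $N$ and $h$ by $N_{\max}$. This preserves $\mathcal V$ and $\mathcal A$ and does not increase $h^{-2}-1$, so we may assume $N_{\max}=1$.

Let $\Theta(\omega)=\arccos N(\omega)$, which has minimum zero. The number $\arccos(v'\omega)$ is the geodesic distance in $O^m$ from $(\omega,0)$ to $(v,\sqrt{1-\|v\|^2})$. Hence $\Theta$, an infimum of such distances, is 1-Lipschitz on $O^{m-1}$.

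Let $\Theta_0$ be the angle between $\omega$ and a fixed pole. It has density $c_m\sin^{m-2}\theta$ on $[0,\pi]$; call its distribution function $H$. Lévy's isoperimetric inequality says that if a closed subset of the sphere has probability at least $H(\theta)>0$, then its closed $\varepsilon$-neighborhood has probability at least $H(\theta+\varepsilon)$ (Figiel, Lindenstrauss and Milman, 1977). Define

$$
\tau(\theta)=\inf\{\vartheta\ge0:\mathbb P(\Theta\le\vartheta)\ge H(\theta)\}.
$$

Applying the inequality to $\{\Theta\le\tau(\theta)\}$ gives $\tau(\theta+\varepsilon)\le\tau(\theta)+\varepsilon$. Thus $\Theta$ has the law of $\tau(\Theta_0)$, where $\tau$ is non-decreasing and 1-Lipschitz, and $\tau(0)=\tau(0+)=0$.

Put $\phi=\arccos h$. Let $Q(\vartheta)=q(h/\cos\vartheta)$ for $\vartheta<\phi$, and $Q(\vartheta)=0$ otherwise. Then

$$
\mathcal V=\mathbb E\,Q(\tau(\Theta_0)),\qquad \mathcal A=\mathbb E\,\Gamma\big(Q(\tau(\Theta_0))\big).
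$$

For $0\le a\le\pi$, let $\mathcal V_a$ and $\mathcal A_a$ be the same expectations with $\tau$ replaced by $\tau_a(\theta)=(\theta-a)_+$. They correspond to a circular cone of half-angle $a$. Lemma 2 of the Appendix shows that

$$
(h^{-2}-1)\,\mathcal A_a\ge\Lambda(\mathcal V_a).\tag{4}
$$

It remains to choose $a$ so that (4) implies (3).

*Step 4: the case $\nu>2$.* Since $\tau_\pi\le\tau\le\tau_0$, there is an $a$ with $\mathcal V_a=\mathcal V$. The difference $\tau_a-\tau$ is non-positive on $[0,a]$ and non-decreasing on $[a,\pi]$. So Lemma 1 applies to $f_1=Q\circ\tau$ and $f_2=Q\circ\tau_a$. By (2), $\Gamma$ is concave. Hence $\mathcal A\ge\mathcal A_a$, and (3) follows.

*Step 5: the case $\nu\le2$.* If $\tau<\phi$ everywhere, take $a=\pi$. Otherwise let $\theta_1\ge\phi$ be the first point at which $\tau=\phi$, and take $a=\theta_1-\phi$. In both cases $\tau$ and $\tau_a$ are below $\phi$ on the same set, and $\tau_a\le\tau$ there. So $\mathcal V\le\mathcal V_a\le q(h)$.

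By (2), $\Gamma'\le-m$ on $(0,1)$, and $\Lambda'\ge-(m-2)(h^{-2}-1)$ on $(0,q(h)]$. Therefore

$$
(h^{-2}-1)(\mathcal A-\mathcal A_a)\ \ge\ m(h^{-2}-1)(\mathcal V_a-\mathcal V)\ \ge\ \Lambda(\mathcal V)-\Lambda(\mathcal V_a).
$$

Adding (4) gives (3). $\square$

### 3.2 The likelihood ratio cone statistic $T_{\rm LR}$

**Theorem 2.** *Suppose that $\epsilon$ has density $f(\|z\|^2)$ with $f$ non-increasing. If the tests based on $T_{\rm LR}$ and $F$ have the same level, then the first has at least the power of the second at every $\mu\in K$. For Gaussian errors the inequality is strict at every non-zero $\mu\in K$.*

**Remark:** The proof uses convexity only through the inclusion $K+\lambda\mu\subset K$ for $\lambda\ge0$. The theorem thus also holds for a non-convex cone, at any $\mu\in K$ with this property.

**Proof:** Write $\mu=\lambda u$ with $u\in U$ and $\lambda>0$. Let $W=Z/\|Z\|$. The two tests reject when $\bar\chi(W)>c$ and when $\|W_\top\|>c_F$, with $c,c_F\in(0,1)$.

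We have $\bar\chi(W)\le\|W_\top\|$. Since $K\ne V$, the inequalities $\bar\chi(W)<c<\|W_\top\|$ hold on a non-empty open subset of the sphere. Equality of the levels therefore forces $c<c_F$.

We condition on $X=u'W$. Under the null hypothesis, $W$ is uniform and

$$
W_\top=Xu+\sqrt{1-X^2}\;Y,
$$

where $Y\in V\cap u^\perp$ is independent of $X$ and distributed as in Theorem 1, with $m=k-1$. (If $k=1$ then $Y=0$.) Let $A(x)$ and $B(x)$ be the null rejection probabilities of the cone test and the F-test given $X=x$. Put $\delta=A-B$, so that $\mathbb E_0\delta(X)=0$.

*Step 1: $\delta(-x)\le\delta(x)$ for $x\ge0$.* If $w_1u+w\in K$ with $w\perp u$, then $|w_1|u+w$ is in $K$ and has the same length. Hence $\bar\chi(xu+y)\ge\bar\chi(-xu+y)$ for $y\perp u$. This gives $A(x)\ge A(-x)$, while $B$ is even.

*Step 2: the slices of the rejection region.* Let $0\le x<c$ and write $x=c\tanh\zeta$. For $y\in V\cap u^\perp$, we have $\bar\chi(xu+y)>c$ exactly when $w'(xu+y)>c\|w\|$ for some $w\in K$.

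Such a $w$ is not a multiple of $u$. We can therefore scale it to $w=u\sinh\xi+e$, with $e$ a unit vector in $V\cap u^\perp$. The condition becomes

$$
e'y>c(\cosh\xi-\sinh\xi\tanh\zeta)=\sqrt{c^2-x^2}\,\cosh(\xi-\zeta).
$$

Accordingly, let $N_x(y)=\sup_{v\in M_x}v'y$, where

$$
M_x=\{0\}\cup\Big\{\frac{e}{\cosh(\xi-\zeta)}:\ u\sinh\xi+e\in K,\ e\perp u,\ \|e\|=1\Big\}.
$$

This set lies in the unit ball. If $(\xi,e)$ is allowed, then so is $(\xi^*,e)$ for every $\xi^*>\xi$. An increase in $\zeta$ can thus be matched by an equal increase in $\xi$, so $M_x$ and $N_x$ increase with $x$.

We have shown that

$$
A(x)=\mathbb P\big(N_x(Y)>h(x)\big),\qquad B(x)=\mathbb P\big(\|Y\|>h_F(x)\big),
$$

where $h(x),h_F(x)\in(0,1)$ are given by

$$
1-h(x)^2=\frac{1-c^2}{1-x^2},\qquad 1-h_F(x)^2=\frac{1-c_F^2}{1-x^2}.
$$

The ratio $(1-h_F(x)^2)/(1-h(x)^2)=(1-c_F^2)/(1-c^2)$ does not depend on $x$.

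*Step 3: $\delta$ changes sign at most once on $[0,1)$.* Let $k\ge2$ and $0\le x_1<x_2<c$, and suppose that $\delta(x_1)\ge0$. Apply Theorem 1 to $N=N_{x_1}$. The assumption says that the ratio in that theorem is at least $(1-c_F^2)/(1-c^2)$ at $h(x_1)$. The same is then true at $h(x_2)<h(x_1)$. Hence

$$
A(x_2)\ge\mathbb P\big(N_{x_1}(Y)>h(x_2)\big)\ge B(x_2).
$$

If $k=1$ then $\delta=0$ on $[0,c)$. For every $k$, we have $A(x)=1$ when $x>c$, and $B(x)<1$ when $0\le x<c_F$. So there is an $x_0\in[0,c]$ such that, almost everywhere,

$$
\delta\le0\ \text{ on }[0,x_0),\qquad \delta\ge0\ \text{ on }(x_0,1),\qquad \delta>0\ \text{ on }(c,c_F).\tag{5}
$$

*Step 4: integration.* Under $\mu$, the density of $W$ with respect to the uniform law is $\ell(X)$, where

$$
\ell(x)={\rm const}\int_0^\infty r^{n-1}f(r^2-2\lambda rx+\lambda^2)\,dr .
$$

This function is non-decreasing, and hence finite for $x<1$. Completing the square gives

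$$
\ell(x)+\ell(-x)={\rm const}\int_0^\infty\big(|v+\lambda x|^{n-1}+|v-\lambda x|^{n-1}\big)\,f\big(v^2+\lambda^2(1-x^2)\big)\,dv .
$$

Both factors in the integrand are non-decreasing in $x\ge0$. So $\ell(x)+\ell(-x)$ is non-decreasing on $[0,1)$, and strictly increasing for Gaussian errors.

Put $\ell_0=(\ell(x_0)+\ell(-x_0))/2$. Then $\ell(-x)\le\ell(0)\le\ell_0$ for $x\ge0$. The null law of $X$ is symmetric, so by Step 1 the difference of the powers is

$$
\begin{aligned}
\mathbb E_0\big[(\ell(X)-\ell_0)\delta(X)\big]
&=\mathbb E_0\big[(\ell(X)-\ell_0)\delta(X)+(\ell(-X)-\ell_0)\delta(-X);\ X>0\big]\\
&\ge\mathbb E_0\big[(\ell(X)+\ell(-X)-2\ell_0)\,\delta(X);\ X>0\big].
\end{aligned}
$$

By (5) the last integrand is non-negative. For Gaussian errors it is positive when $c<X<c_F$. $\square$

### 3.3 The independently normalized cone statistic $T_{\rm IN}$

From now on the errors are Gaussian, and $\omega$ denotes a uniform point on the unit sphere of $V$.

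**Theorem 3.** *If the tests based on $T_{\rm IN}$ and $F$ have the same level, then the first is strictly more powerful at every non-zero $\mu\in K$.*

**Remark:** It is not enough to condition on $\|Z_\bot\|$ and quote the result for known variance, because the two conditional levels differ. The proof shows that this difference also favors the cone.

**Proof:** Let $a_K(t)=\mathbb P_0(\bar\chi>t)$ and $a_V(t)=\mathbb P(\chi_k>t)$. Define $\beta$ on $[0,1]$ by $\beta(a_V(t))=\mathbb P_\mu(\|Z_\top\|>t)$. Its slope at $a_V(t)$ is the likelihood ratio $e^{-\|\mu\|^2/2}\,\mathbb E\cosh(t\mu'\omega)$, which increases strictly with $t$. So $\beta$ is strictly concave.

Apply Theorem 2 with $V$, $K$ and $\mu$ fixed and $c=t/\sqrt n$, and let $n\to\infty$. Then $\|Z\|/\sqrt n\to1$ in probability. Neither $\bar\chi$ nor $\|Z_\top\|$ has an atom in $(0,\infty)$, so we obtain Praestgaard's inequality

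$$
\mathbb P_\mu(\bar\chi>t)\ge\beta(a_K(t)),\qquad t>0.\tag{6}
$$

Now return to the given $n$, and put $\xi=\|Z_\bot\|$. The tests reject when $\bar\chi>b\xi$ and when $\|Z_\top\|>b_F\xi$, for some $b,b_F>0$. Their conditional levels $f_1(\xi)=a_K(b\xi)$ and $f_2(\xi)=a_V(b_F\xi)$ are decreasing functions of $\xi$ with equal means.

Under the null hypothesis $\bar\chi$ is distributed as the product of the independent variables $\chi_k$ and $\bar\chi(\omega)$. Let

$$
g(v)=\mathbb P\big(v\bar\chi(\omega)>b\big)-1_{\{v>b_F\}}.
$$

Then $f_1(x)-f_2(x)=\mathbb E\,g(\chi_k/x)$, which is a positive multiple of

$$
\int_0^\infty v^{k-1}e^{x^2(b_F^2-v^2)/2}\,g(v)\,dv.\tag{7}
$$

We have $g\ge0$ below $b_F$ and $g\le0$ above it. Also $g$ does not vanish almost everywhere, because $\bar\chi(\omega)$ is not constant. So (7) increases strictly with $x$. Since the means are equal, $f_1-f_2$ changes sign exactly once, from negative to positive.

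By (6) and Lemma 1,

$$
\mathbb P_\mu(\bar\chi>b\xi)\ \ge\ \mathbb E\beta(f_1(\xi))\ >\ \mathbb E\beta(f_2(\xi))\ =\ \mathbb P_\mu(\|Z_\top\|>b_F\xi).\qquad\square
$$

### 3.4 Comparisons between cone statistics

**Theorem 4.** *Suppose that $K$ spans $V$ and $k\ge2$.*

*(a) There are a closed convex cone $K_1\subset K$ and a mean $\mu\in K_1$ such that, at all sufficiently small levels, the likelihood ratio test against $K_1$ is strictly less powerful at $\mu$ than the likelihood ratio test against $K$.*

*(b) Let $k=2$, let $K$ have angle $\vartheta$, and suppose that $\vartheta>2I_\nu$, where $I_\nu=\int_0^{\pi/2}\cos^\nu\theta\,d\theta$. Then at all sufficiently small levels, each of $T_{\rm LR}$ and $T_{\rm IN}$ is strictly more powerful than the other somewhere in $K$.*

**Remark:** Together, Theorem 2 and part (a) characterize subspaces. Among convex cones of dimension between $2$ and $n-1$, they are the only ones whose likelihood ratio test is never made worse, on the smaller cone, by a further convex restriction.

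**Proof:** Let $G_l$ be the distribution function of $\chi_l$. The ratio $G_\nu(y)/y^\nu$ is bounded and has a positive limit at zero. The two cone tests reject when

$$
\|Z_\bot\|^2<\varepsilon^2\bar\chi^2-\big(\|Z_\top\|^2-\bar\chi^2\big)
\qquad\text{and}\qquad
\|Z_\bot\|<\varepsilon\bar\chi
$$

respectively, where in each case $\varepsilon\to0$ with the level. The term in parentheses vanishes exactly when $Z_\top\in K$. By dominated convergence, power divided by level tends to

$$
\frac{\mathbb E_\mu(\|Z_\top\|^\nu;\ Z_\top\in K)}{p_k(U)\,\mathbb E\chi_k^\nu}\quad\text{for }T_{\rm LR},
\qquad
\frac{\mathbb E_\mu\bar\chi^\nu}{\mathbb E\bar\chi(\omega)^\nu\,\mathbb E\chi_k^\nu}\quad\text{for }T_{\rm IN}.\tag{8}
$$

Let $\mu=\lambda u$ with $u\in U$ and $\lambda\to\infty$. The second numerator is asymptotic to $\lambda^\nu$. So is the first if $u$ is interior to $K$. The first is asymptotic to $\lambda^\nu/2$ if, near $u$, the cone is a half-space with $u$ on its boundary.

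(a) Consider the fraction of the solid angle of $K$ that lies in $\{z:e'z\ge0\}$. It is continuous in the unit vector $e\in V$. It takes the values 0 and 1, because $K$ lies in a half-space. Choose $e$ so that the fraction is $3/4$, and let $K_1=K\cap\{e'z\ge0\}$.

The hyperplane $e^\perp$ meets the interior of $K$ at some unit vector $u$. Along $\mu=\lambda u$, the ratio of the limits (8) for $K_1$ and $K$ tends to $(1/2)/(3/4)<1$. Fix a large $\lambda$.

(b) Here $p_2(U)=\vartheta/2\pi$ and $\mathbb E\bar\chi(\omega)^\nu=(\vartheta+2I_\nu)/2\pi$. Along an interior ray, the ratio of the two limits in (8) tends to $(\vartheta+2I_\nu)/\vartheta>1$. Along an edge it tends to $(\vartheta+2I_\nu)/2\vartheta<1$. Fix a large $\lambda$ on each ray. $\square$

## 4. Power of the random fields

Now let $Z(s)=\mu(s)+\sigma(s)\epsilon(s)$ for $s$ in a search region $S\subset\mathbb R^D$. We assume that $\mu(s)\in K$ and $\epsilon(s)\sim{\rm N}_n(0,I)$ at each point. Let $T(s)$ be either cone random field. A point is detected if $T(s)>t$ or, for the F field, if $F(s)>t_F$.

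The thresholds are chosen to control the maximum over $S$, so the pointwise levels

$$
\alpha_T=\mathbb P_0(T(s)>t),\qquad \alpha_F=\mathbb P_0(F(s)>t_F)
$$

need not agree. For a smooth field, the *EC threshold* at level $\alpha$ is the largest solution of

$$
\sum_{d=0}^D\mathcal L_d(S)\rho_d(t)=\alpha,\tag{9}
$$

where $\mathcal L_d(S)$ are the Lipschitz–Killing curvatures of $S$ and $\rho_d$ are the EC densities of the field.

**Theorem 5.** *(a) Whatever the spatial correlation, $\mathbb P(T(s)>t)>\mathbb P(F(s)>t_F)$ for all non-zero $\mu(s)\in K$ if and only if $\alpha_T\ge\alpha_F$.*

*(b) Suppose that $K$ spans $V$ and $1\le D<\nu$. For each $B>0$ there is an $\varepsilon>0$ with the following property. If $|\mathcal L_d(S)|\le B\mathcal L_D(S)$ for $d<D$, and $0<\alpha<\varepsilon\mathcal L_D(S)$, then the EC thresholds satisfy $\alpha_T>\alpha_F$.*

**Remark 1:** Under the condition in (a), the cone field detects a larger expected volume of true activation, for every cone-valued signal that is non-zero on a set of positive volume. On a lattice the condition holds with equality for Bonferroni thresholds.

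**Remark 2:** If $S$ is finite and its points are independent, more is true. By Theorems 2 and 3, $\min(P,1/2)$ is stochastically no larger for the cone P-value $P$ than for the F P-value, at each point. Couple the two point by point. It follows that the procedures of Holm, Hochberg, and Benjamini and Hochberg, at any level below $1/2$, reject stochastically larger sets when given cone P-values. The same holds for the test based on the exact distribution of the maximum.

**Remark 3:** We do not prove the condition in (a) for exact familywise thresholds of correlated fields, and without some assumption it is false. Take a ray $K$ with $k=1$, and two points with $\epsilon(s_2)=-\epsilon(s_1)$. The exact one-sided and two-sided thresholds then coincide, so $\alpha_T=\alpha_F/2$.

**Proof:** (a) Sufficiency follows from Theorems 2 and 3, since the power of the F-test increases with its level. For necessity let $\mu(s)\to0$.

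(b) Taylor and Worsley (2013, Section 3.3) show that the EC density of the field $\chi_j/\chi_l$ at threshold $b$ is

$$
\rho_d(b;j,l)=\Big(\frac{1+b^2}{2\pi}\Big)^{d/2}(-1)^d\,\mathbb E\,(1-G_j)^{(d)}(b\chi_l).
$$

Their Theorems 2 and 3 give

$$
\rho_d^{\rm IN}=\sum_{j=1}^kp_j(U)\rho_d(b;j,\nu),\qquad
\rho_d^{\rm LR}=\sum_{j=1}^kp_j(U)\rho_d(b;j,n-j),
$$

with $b=t/\sqrt\nu$ and $b=t/\sqrt n$ respectively. For the F field the density is $\rho_d(b_F;k,\nu)$, with $b_F=\sqrt{kt_F/\nu}$.

For $d<l$ we integrate by parts $d$ times. There are no boundary terms, because the density of $\chi_l$ vanishes to order $l-1$ at zero. This gives

$$
\rho_d(b;j,l)=\Big(\frac{1+b^{-2}}{2\pi}\Big)^{d/2}\mathbb E\,G_l^{(d)}(\chi_j/b)\ \sim\ \gamma_{l,d}\,\mathbb E(\chi_j^{l-d})\,b^{d-l}
$$

as $b\to\infty$, for a constant $\gamma_{l,d}>0$. The last step is dominated convergence, since $G_l^{(d)}(y)/y^{l-d}$ is bounded and has a positive limit at zero.

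For all three fields and $d\le D$, therefore,

$$
\rho_d\sim\gamma_{\nu,d}\,\mathbb E(\chi_k^{\nu-d})\,\mathbb E(\Omega^{\nu-d})\,b^{d-\nu},
$$

where $\Omega=1$ for $F$, $\Omega=\bar\chi(\omega)$ for $T_{\rm IN}$, and $\Omega=1_{\{\omega\in U\}}$ for $T_{\rm LR}$.

The left side of (9) is thus $\mathcal L_D(S)\rho_D\,(1+O(1/b))$, uniformly over the regions allowed. As $\alpha/\mathcal L_D(S)\to0$, the largest roots tend to infinity and $(b/b_F)^{\nu-D}\to\mathbb E\Omega^{\nu-D}$. The pointwise level is $\rho_0$, so

$$
\frac{\alpha_T}{\alpha_F}\to\frac{\mathbb E\,\Omega^\nu}{(\mathbb E\,\Omega^{\nu-D})^{\nu/(\nu-D)}}.
$$

This limit exceeds 1 by Jensen's inequality, because $\Omega$ is not constant for either cone field. $\square$

## 5. Application

In the pain perception study analyzed by Taylor and Worsley (2013), hemodynamic delays of up to two seconds in either direction generate a planar cone of angle $\vartheta=1.06$, with $\nu=110$. Their whole-brain EC thresholds at level 0.05 are 5.44 for $T_{\rm IN}$ and 5.80 for $\sqrt{2F}$. The corresponding pointwise levels are

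$$
\alpha_T=\frac{\vartheta}{2\pi}\Big(1+\frac{5.44^2}{110}\Big)^{-55}+\mathbb P(t_{110}>5.44)\approx5.1\times10^{-7},
$$

$$
\alpha_F=\Big(1+\frac{5.80^2}{110}\Big)^{-55}\approx4.2\times10^{-7}.
$$

Rounding of the thresholds affects each figure by about 2%, so the condition of Theorem 5(a) holds.

In those data the cone field detected 4.3 cc of activation and the F field 2.9 cc. Under their model this ordering holds in expectation for true activation, whatever its spatial pattern. At every voxel, for every positive amplitude and every delay in the allowed range, the cone field has the greater probability of detection.

Since $2I_{110}\approx0.24<1.06$, Theorem 4(b) also applies to this cone. There is therefore no ranking of $T_{\rm LR}$ and $T_{\rm IN}$ that is valid at all levels and for all delays.

## Appendix A. Circular cones

We use the notation of the proof of Theorem 1.

**Lemma 2.** *Inequality (4) holds for $m\ge3$, $\nu\ge1$, $0<h<1$ and $0\le a\le\pi$.*

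**Proof:** Let $\kappa=\tan\phi$, so that the left side of (4) is $J=\kappa^2\mathcal A_a$. At $a=\pi$ we have $\mathcal V_a=q(h)$ and $J=\Lambda(\mathcal V_a)$. It is therefore enough to show that $J$ does not increase when $a$ increases to $\pi$ and $h$ is adjusted to keep $\mathcal V_a$ fixed.

*A formula for $\mathcal A_a$.* For $0\le x<1$ put

$$
w(x)=(\sin a+\kappa x\cos a)_+^{m-2},\qquad e(x)=(1-x^2)^{\nu/2-1}.
$$

Split the expectation defining $\mathcal A_a$ at $\Theta_0=a$, and substitute $\tan(\Theta_0-a)=\kappa x$ in the second part. This gives

$$
\mathcal A_a=Cc_m\cos^{m-1}\!\phi\;\sin^{\nu-1}\!\phi\;\,I,\qquad
I=\frac1\kappa\int_0^a\sin^{m-2}\theta\,d\theta+\int_0^1w(x)e(x)\,dx .
$$

This is positive and continuous for $0\le a\le\pi$. By dominated convergence it is continuously differentiable in $(\kappa,a)$ for $0<a<\pi$, which we now assume.

Consider the probability law on $[0,1)$ with density $we/I$ and an atom at zero of mass

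$$
P_0=\frac1{\kappa I}\int_0^a\sin^{m-2}\theta\,d\theta .
$$

Write $\langle\cdot\rangle$ for its expectation. On its support define

$$
\eta(x)=\frac{w'(x)}{w(x)}\quad(x>0),\qquad \eta(0)=\frac{w(0)}{IP_0},\qquad g(x)=1_{\{x>0\}}+x\eta(x).
$$

Since $((1-x^2)e)'=-\nu xe$, integration by parts gives

$$
\langle(1-x^2)\eta\rangle=\nu\langle x\rangle,\qquad
\langle(1-x^2)g\rangle=\nu\langle x^2\rangle.\tag{10}
$$

*The curve of constant volume.* We have $Q'(\vartheta)=-\psi(h/\cos\vartheta)\tan\vartheta$ for $\vartheta<\phi$, and $d\log h=-\sin^2\phi\;d\log\kappa$. Hence

$$
\frac{\partial\mathcal V_a}{\partial a}=\kappa\langle x\rangle\mathcal A_a,\qquad
\frac{\partial\mathcal V_a}{\partial\log\kappa}=\mathcal A_a\sin^2\phi .
$$

So $\mathcal V_a$ increases with $a$, increases strictly with $\kappa$, and tends to zero as $\kappa\to0$. The level curve through any starting point therefore continues to $a=\pi$, and along it

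$$
\frac{d\log\kappa}{da}=-\frac{\langle x\rangle}{\sin\phi\cos\phi}.\tag{11}
$$

*The derivative of $J$.* Direct differentiation shows that

$$
\frac{\partial w}{\partial\log\kappa}=xw',\qquad
\frac{\partial w}{\partial a}=\frac{1+\kappa^2x^2}{\kappa}\,w'-(m-2)\kappa xw .
$$

It follows that

$$
\frac{\partial\log J}{\partial\log\kappa}=2-(m-1)\sin^2\phi+(\nu-1)\cos^2\phi-P_0+\langle x\eta\rangle,
$$

$$
\frac{\partial\log J}{\partial a}=\frac1\kappa\big\langle(1+\kappa^2x^2)\eta\big\rangle-(m-2)\kappa\langle x\rangle .
$$

By (10), $\langle(1+\kappa^2x^2)\eta\rangle=\nu\langle x\rangle+\langle x^2\eta\rangle/\cos^2\phi$. When we combine these formulas with (11), the explicit terms in $m$ and $\nu$ cancel:

$$
\sin\phi\cos\phi\;\frac{d\log J}{da}
=\langle x^2\eta\rangle-\langle x\rangle\big(1-P_0+\langle x\eta\rangle\big)
=\langle x^2\eta\rangle-\langle x\rangle\langle g\rangle.\tag{12}
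$$

To see that this is non-positive we use Chebyshev's inequality: a non-decreasing and a non-increasing function of $x$ have non-positive covariance. For $x>0$ in the support,

$$
\eta(x)=\frac{(m-2)\kappa\cos a}{\sin a+\kappa x\cos a}.
$$

*The case $a\ge\pi/2$.* Here $x\eta$ is non-increasing, so

$$
\langle x^2\eta\rangle\le\langle x\rangle\langle x\eta\rangle\le\langle x\rangle\langle g\rangle .
$$

*The case $a<\pi/2$.* Here $g$ is non-decreasing, and $\eta$ is non-increasing on $(0,1)$. Moreover

$$
\int_0^a\sin^{m-2}\theta\,d\theta\le\frac{\sin^{m-1}a}{(m-1)\cos a},
$$

so $\eta(0)\ge(m-1)\kappa\cot a\ge\eta(0+)$. Thus $\eta$ is non-increasing on all of $[0,1)$. Three applications of Chebyshev's inequality, together with (10), give

$$
\langle x^2\eta\rangle\le\langle x^2\rangle\langle\eta\rangle,\qquad
\langle1-x^2\rangle\langle\eta\rangle\le\nu\langle x\rangle,\qquad
\nu\langle x^2\rangle\le\langle1-x^2\rangle\langle g\rangle .
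$$

Hence

$$
\langle x^2\eta\rangle\le\frac{\nu\langle x^2\rangle\langle x\rangle}{\langle1-x^2\rangle}\le\langle x\rangle\langle g\rangle .
$$

In both cases (12) is non-positive. The endpoints $a=0$ and $a=\pi$ follow by continuity. $\square$
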